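\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OG}{OG}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
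\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\mathrm{point}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}

\title{Schubert varieties are determined by their moment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal projective variety with a torus action is isomorphic to a Schubert variety $X_w\subset G/P$, provided that it has the same moment graph and is non-singular at the fixed point $w$. This holds in all Lie types and all characteristics, and we assume neither a map to $G/P$ nor an action of a larger group. It follows that flag manifolds are determined by their integral equivariant cohomology, up to the choice of an invariant complex structure, and that any torus-invariant complex structure of K\"ahler type on a flag manifold is isomorphic to a homogeneous one.
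\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$ be a flag variety, where $G$ is semisimple of adjoint type, and let $T\subset P$ be a maximal torus. A $T$-stable subvariety of $X$ is \emph{equivariantly rigid} if no other subvariety has a proportional equivariant class. Buch, Chaput, and Perrin proved that Schubert and Richardson varieties have this property \cite{BCP}; see \cite{GL} for extensions to other Bia{\l}ynicki-Birula decompositions. These results recognize a Schubert variety among the subvarieties of a known space. In this paper we show that Schubert varieties, including $X$ itself, can be recognized among abstract $T$-varieties.

Let $Y\subset\bP^N$ be an irreducible closed subvariety, stable under a linear action of $T$. We call $Y$ \emph{skeletal} if it has finitely many fixed points and finitely many irreducible $T$-stable curves, and these curves are non-singular. The \emph{moment graph} $\Gamma(Y)$ has the fixed points as vertices and the curves as edges, labeled by their tangent weights. The moment graph of a Schubert variety $X_w$ is the Bruhat graph of the interval below $w$. This graph determines the equivariant cohomology of $X_w$ \cite{GKM} as well as its intersection cohomology \cite{BM}. Our main result states that it determines the variety. The following combines Theorem~\ref{thm:main} and Corollary~\ref{cor:cohom}.

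\begin{mainthm}
Let $X=G/P$ be a flag variety over an algebraically closed field $\bK$.\smallskip

\noindent{\rm(a)} Let $Y$ be a skeletal $T$-variety with the same moment graph as a Schubert variety $X_w\subset X$. If $Y$ is non-singular at the vertex $w$, then the normalization of $Y$ is $T$-equivariantly isomorphic to $X_w$.\smallskip

\noindent{\rm(b)} Let $\bK=\C$, and let $Y$ be a non-singular projective $T$-variety such that $H^*_T(Y;\Z)\cong H^*_T(X;\Z)$ as graded algebras over $H^*_T(\pt;\Z)$. Then $Y\cong G/P'$, where $P'$ is a parabolic subgroup with the same Levi subgroup as $P$.
\end{mainthm}

The Schubert variety in (a) may be arbitrarily singular. The condition at $w$ cannot be dropped, and (b) is false with rational coefficients and false for ordinary cohomology; see Examples \ref{ex:cover}--\ref{ex:ordinary}. Part (b) implies an equivariant analogue, for all flag manifolds, of the theorem of Hirzebruch and Kodaira on K\"ahler structures of projective space \cite{HK}. Part (a) implies that flag varieties admit no non-trivial smooth $T$-equivariant degenerations, even in mixed characteristic. Without the torus this is known for flag varieties of Picard rank 1 over $\C$ \cite{HM}, with the exception of $\OG(2,7)$, which degenerates to a horospherical variety \cite{PP}.

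The analogous statement for non-singular projective toric varieties holds because the moment graph encodes the fan; see \cite{Mas,FY} for its cohomological form. There is no such statement for general skeletal varieties. Regular semisimple Hessenberg varieties can have moduli while their moment graph stays constant \cite{BEH}, and GKM manifolds are not rigid in the topological category either \cite{GKZ}. The closest earlier result that we know is due to Buczy\'nski, Wi\'sniewski, and Weber \cite[Prop.~2.24]{BWW}, see also \cite[\S2.1]{ORSW}. It identifies a complex projective manifold with $G/P$ from its fixed point data, under the assumption that $G$ already acts on it. Richmond and Slofstra \cite{RS} determined when two Schubert varieties in full flag varieties are isomorphic. In our setting only $T$ acts on $Y$, and the other symmetries must be constructed.

The proof is by induction on the length of $w$. If $v=s_\al w<w$ for a simple root $\al$, then $X_w$ is swept out by a pencil of translates of $X_v$. We find a corresponding pencil on $Y$ by projecting to the curve that joins $v$ to $w$. Two of its members are $T$-stable, and by induction they have normalization $X_v$. We show that the normalized pencil is trivial near each of them, by deforming the embedding $X_v\subset X$ along with the pencil. The members are not known to be normal, but the resulting obstructions have weights that are not multiples of $\al$. We finally show that the transition function between the two trivializations lies in a single double coset of a group of automorphisms of $X_v$. The plan of rebuilding Bott--Samelson type varieties over an unknown variety was used in a different form in \cite{OSWW}, where the input is a system of smooth $\bP^1$-fibrations.

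Section~\ref{sec:graphs} contains two lemmas about skeletal varieties, which are applied in Section~\ref{sec:models} to find the analogues of Schubert divisors in $Y$. In Section~\ref{sec:tangent} we study the restriction of the tangent bundle of $X$ to a Schubert variety. Section~\ref{sec:pencil} trivializes the pencil, and Section~\ref{sec:aut} analyzes the possible transition functions. Part (a) is proved in Section~\ref{sec:main}, and Section~\ref{sec:flag} contains part (b) and the examples.

\section{Moment graphs}\label{sec:graphs}

All varieties are defined over an algebraically closed field $\bK$ of any characteristic, and algebraic groups are given their reduced structure. A torus $T$ acts on functions by $(\tau.f)(y)=f(\tau^{-1}.y)$.

\begin{defn}
A \emph{skeletal variety} is an irreducible closed subvariety $Y\subset\bP^N$, stable under a linear action of $T$, such that $Y$ has finitely many orbits of dimension at most one, and their closures are non-singular. The closure $C$ of a one-dimensional orbit is called a \emph{$T$-curve}. It is isomorphic to $\bP^1$ and joins two fixed points. The \emph{label} of $C$ at an endpoint $p$ is the weight of $T_pC$. The fixed points, $T$-curves, and labels form the \emph{moment graph} $\Gamma(Y)$.
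\end{defn}

Isomorphisms of moment graphs are required to preserve labels. Any irreducible $T$-stable closed subvariety of $Y$ is again skeletal. We let $\mu_p$ denote the weight of $\cO(-1)$ at $p\in Y^T$. If $C$ joins $p$ to $q$, then its label at $p$ is a positive multiple of $\mu_q-\mu_p$.

The two lemmas in this section are variants of standard facts about attractive fixed points \cite[\S4]{Bri}. We include proofs because $Y$ need not be normal.

\begin{lemma}\label{lem:chart}
Let $C_1,\dots,C_m$ be the $T$-curves through $p\in Y^T$, and assume that their labels $\chi_1,\dots,\chi_m$ at $p$ lie in an open half-space. Then $p$ has a $T$-stable affine open neighborhood $U_p=U_p(Y)$ with the following properties.\smallskip

\noindent{\rm(a)} If $\rho$ is any cocharacter that is positive on all $\chi_i$, then $U_p=\{y\in Y\mid\lim_{z\to0}\rho(z).y=p\}$.\smallskip

\noindent{\rm(b)} There are functions $f_i\in\cO(U_p)$ of weight $-\chi_i$, such that $f_i$ restricts to a coordinate on $C_i\cap U_p$, and $f=(f_1,\dots,f_m):U_p\to\bA^m$ is finite.\smallskip

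\noindent{\rm(c)} The weight $\mu_p$ is a vertex of the convex hull of $\{\mu_q\mid q\in Y^T\}$, and $\mu_q\neq\mu_p$ for $q\neq p$.
\end{lemma}

\begin{proof}
Let $U_p$ be the non-vanishing locus of a homogeneous semi-invariant that vanishes at all fixed points except $p$. Choose $\rho$ as in (a), and general enough to separate the weights of $\bK^{N+1}$. Grade the domain $R=\cO(U_p)$ by $\rho$-weights.

Suppose that $R_{>0}\neq0$. Then $\Proj(R_{\geq0})\to\Spec(R_0)$ is proper and dominant, hence surjective. The fiber of $U_p\to\Spec(R_0)$ through $p$ therefore contains a point $y$ where a function of positive weight is non-zero. The closure of the $\rho$-orbit of $y$ contains $p$, so $p=\lim_{z\to\infty}\rho(z).y$. The set $Z$ of all points with this limit is thus a $T$-stable affine cone of positive dimension. A $T$-fixed point of the projective variety $(Z\ssm\{p\})/\bG_m$ gives a $T$-curve whose label at $p$ is negative on $\rho$, a contradiction. We deduce that $\rho$ contracts $U_p$ to $p$, and $R_0=\bK$.

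The functions $f_i$ exist by complete reducibility. Their common zero set is a $T$-stable cone that contains no $T$-curve through $p$, so it equals $\{p\}$, and $f$ is finite. The weights of $R$ then lie in the cone spanned by the $-\chi_i$, which proves (a) for all $\rho$.

A general point of $Y$ flows to $p$, so $\mu_p$ is the $\rho$-minimal weight in the linear span of $Y$, hence a vertex. If $\mu_q=\mu_p$ with $q\neq p$, choose linear semi-invariants $l,l'$ of the same weight such that $l(p)\neq0$, $l'(p)=0$, and $l'(q)\neq0$. Then $l'/l\in R_0$ is zero, which is impossible since $Y$ is irreducible.
\end{proof}

Any closed $T$-stable subset that meets $U_p$ contains $p$. If $Y$ is non-singular at $p$, then $U_p\cong T_pY$, and the $T$-curves through $p$ are the coordinate axes.

Assume now that the labels at each vertex lie in an open half-space and are pairwise non-proportional. The \emph{equivariant multiplicities} $e_p(Y)$ are the rational functions defined by $[Y]=\sum_pe_p(Y)\,[p]$ in the localized equivariant Chow group of $Y$ \cite[\S4.2]{Bri}. By pushing forward along $f$ we obtain
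\begin{equation}\label{eqn:mult}
e_p(Y)=\frac{f_*[U_p]}{\chi_1\cdots\chi_m}\,.
\end{equation}
The numerator is a polynomial in the characters of $T$. It is equal to $\deg(f)$ when $m=\dim Y$.

\begin{lemma}\label{lem:edge}
If $p$ and $q$ are joined by an edge with labels $\pm\chi$, then $e_p(Y)+e_q(Y)$ has no pole along $\chi=0$.
\end{lemma}

\begin{proof}
For each $k\geq0$, the sum $\sum_{r\in Y^T}e_r(Y)\,\mu_r^k$ is the equivariant degree of $c_1(\cO(-1))^k\cap[Y]$, so it is a polynomial. Each $e_r(Y)$ has at most a simple pole along $\chi=0$. By Vandermonde's determinant, the residues add up to zero on each class of vertices whose weights $\mu_r$ agree on this hyperplane. The class of $p$ is $\{p,q\}$, since no three of the weights $\mu_r$ are collinear by Lemma~\ref{lem:chart}(c).
\end{proof}

\section{Models of Schubert varieties}\label{sec:models}

Let $G$ be a semisimple group of adjoint type, and fix $T\subset B\subset P\subset G$, with opposite Borel subgroup $B^-$. Let $\Phi\supset\Phi^+\supset\Delta$ be the sets of roots, positive roots, and simple roots. Thus $\Delta$ is a basis of the character lattice of $T$. Each root $\ga$ defines a root subgroup $x_\ga:\bG_a\to G$. We identify the fixed points of $X=G/P$ with the set $W^P$ of minimal representatives of $W/W_P$. Write $X_u^\circ=Bu.P$ for a Schubert cell, $X_u$ for its closure, and $u\lessdot v$ for a covering relation in the Bruhat order, which is graded by the length $\ell$. Schubert varieties are normal and Cohen--Macaulay, and satisfy $H^1(X_u,\cO)=0$ \cite[Ch.~3]{BK}.

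The variety $X_w$ is skeletal, and its moment graph $\Gamma_w$ has the following description \cite{Car}. The vertices are the elements $u\leq w$. Two distinct vertices are joined by an edge, which is unique, if they are exchanged by a reflection $s_\ga$; this includes all covering relations. For $\ga>0$ the edge has label $\ga$ at its upper end and $-\ga$ at its lower end, and we call it a \emph{$\ga$-curve}. Exactly $\ell(u)$ edges go down from $u$. The labels at $u$ are distinct elements of $u(-\Phi^+)$, so the results of Section~\ref{sec:graphs} apply to any skeletal variety whose moment graph is contained in $\Gamma_w$.

\begin{defn}
A \emph{model} of $X_w$ is a skeletal variety $Y$ together with an isomorphism $\Gamma(Y)\cong\Gamma_w$, such that $Y$ is non-singular at $w$.
\end{defn}

A model of $X_w$ has dimension $\ell(w)$. We now show that it is non-singular at several other vertices. Equivariant multiplicities were used to detect non-singular points in \cite{Kum,Bri}.

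\begin{lemma}\label{lem:divisors}
Let $Y$ be a model of $X_w$.\smallskip

\noindent{\rm(a)} For each $u\lessdot w$, the variety $Y$ is non-singular at $u$. The closure $Y_u$ of the hyperplane in $U_u(Y)$ spanned by the downward edges is a model of $X_u$, with moment graph $\Gamma_u\subset\Gamma_w$.\smallskip

\noindent{\rm(b)} Any $T$-stable prime divisor of $Y$ that does not contain $w$ is one of the $Y_u$.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be irreducible, closed, and $T$-stable. If $v$ is a maximal element of $Z^T$, then all labels of $Z$ at $v$ are positive, so a general point of $Z$ flows to $v$ under a strongly dominant cocharacter. Hence $v$ is unique. We call it the \emph{top} of $Z$. Lemma~\ref{lem:chart}(b) gives $\dim Z\leq\ell(v)$. Say that $Z$ is \emph{good} if it is non-singular of dimension $\ell(v)$ at $v$.

Let $Z$ be good with top $v$, and let $u\lessdot v$. Since $Z$ contains all $\ell(v)$ downward edges at $v$, it contains $u$. The graph $\Gamma_v$ has $\ell(u)+1=\dim Z$ edges at $u$, so $Z$ contains all of them by Lemma~\ref{lem:chart}(b). The normal variety $X_v$ is non-singular along the cell $X_u^\circ$. It follows from \eqref{eqn:mult} that
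\[
e_v(Z)=e_v(X_v)\qquad\text{and}\qquad e_u(Z)=d\,e_u(X_v)\,,
\]
where $d$ is the degree of $f:U_u(Z)\to\bA^{\ell(v)}$. By applying Lemma~\ref{lem:edge} to the edge from $u$ to $v$, in both $Z$ and $X_v$, we obtain $d=1$. Thus $f$ is an isomorphism, and the closure of the hyperplane spanned by the downward edges is good with top $u$.

By iterating along saturated chains, we see that $Z$ contains a good subvariety with top $u$ for every $u\leq v$. This shows that $\Gamma(Z)=\Gamma_v$, and (a) follows. The top of a divisor as in (b) must be an element $u\lessdot w$, and the points that flow to $u$ form the hyperplane $Y_u\cap U_u(Y)$.
\end{proof}

\section{Cohomology of the tangent bundle}\label{sec:tangent}

Let $\Theta$ denote the tangent bundle of $X$, as well as its restriction to any subvariety. The vanishing in the next result was proved by Kannan for $X=G/B$ over $\C$ \cite{Kan}. We use the same induction, with an invariant that works in every characteristic and also gives the dimension formula.

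\begin{prop}\label{prop:tangent}
For $w\in W^P$ we have $H^1(X_w,\Theta)=0$. The weights of $V=H^0(X_w,\Theta)$ belong to $\Phi\cup\{0\}$, and $\dim V_0=\sum_{\be\in\Delta}\dim V_\be$.
\end{prop}

For a finite-dimensional $B$-module $M$ and $w\in W$, let $H^i(w,M)$ be the cohomology of the bundle $G\times^BM$ on $\overline{BwB}/B$. If $w=sv>v$ for a simple reflection $s$, there are exact sequences of $B$-modules
\begin{equation}\label{eqn:leray}
0\to H^1(s,H^{i-1}(v,M))\to H^i(w,M)\to H^0(s,H^i(v,M))\to0\,.
\end{equation}
For $w\in W^P$ we also have $H^i(X_w,\Theta)=H^i(w,\fg/\fp)$, where $\fg=\Lie G$ and $\fp=\Lie P$. Both facts follow because Bott--Samelson resolutions and projections of Schubert varieties are cohomologically trivial \cite[Thm.~3.3.4]{BK}.

Let $\xi_\be\in\fg_\be$ be a root vector. We say that $M$ is \emph{balanced} if its weights lie in $\Phi\cup\{0\}$ and the map $(\xi_\be):M_0\to\bigoplus_{\be\in\Delta}M_\be$ is bijective. We say that $M$ is \emph{short} if each of its non-zero weights is a root of minimal length in its irreducible component of $\Phi$. Both properties are preserved by extensions.

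\begin{lemma}\label{lem:balanced}
Let $M$ be balanced and let $s=s_\al$ be a simple reflection. Then $H^0(s,M)$ is balanced, and $H^1(s,M)$ is balanced and short. If $M$ is also short, then $H^0(s,M)$ is short and $H^1(s,M)=0$.
\end{lemma}

\begin{proof}
A weight $\mu$ defines a line bundle of degree $-k$ on $\bP^1$, where $k=\langle\mu,\al^\vee\rangle$. The weights of $H^0(s,\bK_\mu)$ are $\mu+j\al$ for $0\leq j\leq-k$, and those of $H^1(s,\bK_\mu)$ are $\mu-j\al$ for $0<j<k$. For $\mu\in\Phi\cup\{0\}$, these weights belong to $\Phi\cup\{0\}$. If in addition $\mu\neq\al$, then the weights of $H^1$ lie in the interior of an $\al$-string of roots, so they are short and not simple. There are no such weights if $\mu$ is short.

Set $M'=H^0(s,M)$. For $\be\in\Delta\ssm\{\al\}$, the evaluation map $M'_\be\to M_\be$ is bijective. Indeed, this holds for each $\bK_\mu$ since $\be$ is the bottom of its $\al$-string, and $\be$ never occurs in $H^1$.

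As a module over $T\,x_\al(\bG_a)$, $M$ is the direct sum of its $\al$-strings. Consider the summand $M_{-\al}\oplus M_0\oplus M_\al$. Since $\xi_\al:M_0\to M_\al$ is surjective, the submodule $M_0\oplus M_\al$ is the direct sum of the trivial module $K=\ker(\xi_\al|M_0)$ and copies of a twist of the standard representation of $\SL_2$. Each copy defines the bundle $\cO(-1)^{\oplus2}$, which has no cohomology. The quotient $M_{-\al}$ defines a sum of tangent bundles of $\bP^1$, and $\xi_\al$ maps the vector fields of weight $0$ on $\bP^1$ bijectively to those of weight $\al$. We conclude that this summand does not contribute to $H^1(s,M)$, and that $\xi_\al:M'_0\to M'_\al$ is surjective, with kernel mapped isomorphically to $K$ by evaluation.

Since $K\to\bigoplus_{\be\neq\al}M_\be$ is bijective and evaluation is $B$-equivariant, $M'$ is balanced. The module $H^1(s,M)$ is balanced because none of its weights are zero or simple. The other claims follow from the lists of weights.
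\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
The module $\fp$ is balanced because $G$ is adjoint. Induction using \eqref{eqn:leray} and Lemma~\ref{lem:balanced} shows that $H^0(w,\fp)$ is balanced, $H^1(w,\fp)$ is balanced and short, and $H^2(w,\fp)=0$. Since $\fg$ defines a trivial bundle, we obtain $H^1(X_w,\Theta)=0$ and an exact sequence
\[
0\to H^0(w,\fp)\to\fg\to V\to H^1(w,\fp)\to0\,.
\]
All terms other than $V$ are known to be balanced, which gives the claims about $V$.
\end{proof}

\section{Pencils of Schubert divisors}\label{sec:pencil}

Fix a simple root $\al$ and elements $v<w$ of $W^P$ with $w=s_\al v$. Let $\eta$ be the cocharacter with $\langle\al,\eta\rangle=0$ and $\langle\be,\eta\rangle=1$ for all other simple roots $\be$. The \emph{degree} of a weight $\mu$ will mean $\langle\mu,\eta\rangle$.

Let $Y$ be a model of $X_w$. By Lemma~\ref{lem:divisors}, both $U_v(Y)$ and $U_w(Y)$ are affine spaces. The edge from $v$ to $w$ corresponds to a coordinate $t$ of weight $\al$ on $U_v(Y)$, and to a coordinate $t'$ of weight $-\al$ on $U_w(Y)$. All other coordinates on these two charts have negative degree.

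\begin{lemma}\label{lem:pencil}
After rescaling $t'$ we have $tt'=1$, and $U_v(Y)\cap U_w(Y)$ is defined by $t\neq0$ in the first chart and by $t'\neq0$ in the second. The only $T$-stable prime divisor of $Y$ along which $t$ vanishes is $Y_v$.
\end{lemma}

\begin{proof}
The cocharacter $\eta$ retracts both charts to their intersections with the curve from $v$ to $w$, and $t$ and $t'$ are constant on $\eta$-orbits. The first claims can therefore be checked on this curve, where they are clear.

By Lemma~\ref{lem:divisors}, $Y$ is non-singular at the generic point of each $T$-stable prime divisor, and $t'$ can only have poles along the divisors $Y_u$ with $u\lessdot w$. Of these divisors, only $Y_u$ meets $U_u(Y)$, where it is defined by a coordinate $y$ whose weight is the positive root $\ga$ with $u=s_\ga w$. Write $t'=y^{-a}h$, where $h$ is a polynomial not divisible by $y$. The weight of $h|_{y=0}$ lies in $-\N\Phi^+$, so $\al\in a\ga+\N\Phi^+$. If $a>0$, this forces $\ga=\al$ and $u=v$.
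\end{proof}

Let $\Omega\subset X_v$ be the union of the Schubert cells of codimension at most one. For $u<v$ with $\ell(u)=\ell(v)-2$, set $\Omega^u=\Omega\cap U_u(X_v)=U_u(X_v)\ssm X_u^\circ$. There is a $T$-equivariant isomorphism (see \cite[Lemma~A.4]{KL} and \cite{KWY})
\begin{equation}\label{eqn:slice}
U_u(X_v)\cong X_u^\circ\times\Sigma_u\,,\qquad\text{where }\Sigma_u=X_v\cap B^-u.P\,.
\end{equation}

\begin{lemma}\label{lem:local}
{\rm(a)} If $E$ is a vector bundle on $X_v$ with $H^1(X_v,E)=0$, then $H^1(\Omega,E)\to\bigoplus_uH^1(\Omega^u,E)$ is injective.\smallskip

\noindent{\rm(b)} All weights of $H^1(\Omega^u,\cO)$ and $H^1(\Omega,\cO)$ have negative degree.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the union of the cells of codimension at most two. Since $X_v$ is Cohen--Macaulay, we have $H^1(\Omega',E)=0$. Therefore $H^1(\Omega,E)$ embeds in $H^2_{\Omega'\ssm\Omega}(\Omega',E)$, which equals $\bigoplus_uH^1(\Omega^u,E)$ by excision. This proves (a).

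The normal affine surface $\Sigma_u$ has finitely many orbits of dimension at most one, so it is toric. The weights of $\cO(\Sigma_u)$ span a two-dimensional cone inside the cone of positive roots. The degree is non-negative on the latter cone and vanishes only on the ray through $\al$, so it is positive on the relative interior of the former. The weights of $H^1(\Sigma_u\ssm\{u\},\cO)$ are negatives of such interior points. Part (b) now follows from (a) and the identity $H^1(\Omega^u,\cO)=\cO(X_u^\circ)\otimes H^1(\Sigma_u\ssm\{u\},\cO)$, since the weights of $\cO(X_u^\circ)$ lie in $-\N\Phi^+$.
\end{proof}

Let $T$ act on $\bA^1=\Spec\bK[t]$ so that $t$ has weight $\al$. For a morphism $\psi$ defined on $X_v\times\bA^1$, write $\psi_c=\psi(-,c)$.

\begin{prop}\label{prop:sweep}
Let $\nu:X_v\to Y_v$ be a finite birational equivariant morphism that is the identity on vertices. Then there is an equivariant morphism $\psi:X_v\times\bA^1\to Y$ such that $\psi_0=\nu$, each $\psi_c$ is finite, and $\psi$ restricts to an isomorphism $X_v^\circ\times\bA^1\to U_v(Y)$ with $\psi^*t=t$.
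\end{prop}

\begin{proof}
Let $\cY$ be the normalization of the closure of the graph of $t$ in $Y\times\bA^1$, and let $F\subset\cY$ be the scheme defined by $t=0$. The variety $\cY$ contains $U_v(Y)$ as an open subset, and each component of $F$ maps onto $Y_v$ by Lemma~\ref{lem:pencil}. Hence $F$ is irreducible and generically reduced. It is reduced because $\cY$ is normal. Lemma~\ref{lem:divisors}, applied to $Y_v$, shows that the charts $U_u(Y_v)$ with $\ell(u)\geq\ell(v)-1$ are non-singular. The finite birational maps $F\to Y_v$ and $\nu$ are isomorphisms over these charts. This identifies $\Omega$ with an open subset of $F$.

Let $\Omega_n$ be the scheme with underlying space $\Omega$ and structure sheaf $\cO_n=\cO_\cY/(t^{n+1})$. It has an equivariant map to $Y$, and there are exact sequences
\begin{equation}\label{eqn:thick}
0\to t^n\cO_\Omega\to\cO_n\to\cO_{n-1}\to0\,.
\end{equation}

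\smallskip\noindent\emph{Step 1. The maps $H^0(\Omega^u,\cO_n)\to H^0(\Omega^u,\cO_{n-1})$ are surjective.}
By the filtration by powers of $t$, it suffices to lift a set of generators of $\cO(\Omega^u)=\cO(U_u(X_v))$ to all orders. A semi-invariant in $\cO(\Sigma_u)$ has non-negative degree. Since $t$ has degree zero, the successive obstructions to lifting it to a semi-invariant vanish by Lemma~\ref{lem:local}(b). Next, let $f_i\in\cO(U_u(Y))$ be the functions of Lemma~\ref{lem:chart}(b) for the downward edges at $u$. The functions $\nu^*f_i$ lift because they come from $Y$. Since $\nu$ preserves labels, it is an isomorphism on each $T$-curve, so the differentials of the $\nu^*f_i$ span the cotangent space of $X_u^\circ$ at $u$. By \eqref{eqn:slice} and the graded Nakayama lemma, these functions and $\cO(\Sigma_u)$ generate $\cO(U_u(X_v))$.

\smallskip\noindent\emph{Step 2. The inclusion $\Omega\subset X$ extends to compatible equivariant maps $\phi_n:\Omega_n\to X$.}
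Assume that $\phi_{n-1}$ is given. Each chart $U_u(X)$ is an affine space, so $\phi_{n-1}$ extends equivariantly over each of the affine charts $U_u(X_v)$ that cover $\Omega$. The differences of these extensions form an invariant \v{C}ech cocycle with values in $t^n\Theta$. For $\ell(u)=\ell(v)-2$, the map $\phi_{n-1}$ sends $\Omega^u$ into $U_u(X)$, so it extends over $\Omega^u$ by Step 1. The class of the cocycle therefore vanishes on each $\Omega^u$. It is zero by Lemma~\ref{lem:local}(a) and Proposition~\ref{prop:tangent}. The cocycle is then the coboundary of an invariant cochain, and this provides $\phi_n$.

\smallskip\noindent\emph{Step 3. There are compatible equivariant isomorphisms $\Omega_n\cong\Omega\times\Spec\bK[t]/(t^{n+1})$.}
The action of $G$ gives an isomorphism $N\times X_v^\circ\cong U_v(X)$, where $N$ is the product of the root subgroups for the negative weights $-\ga$ of $T_vX$. The coordinates on $N$ have the weights $\ga\in\Phi^+$. The open part of $\Omega_n$ supported on $X_v^\circ$ is the subscheme of $U_v(Y)$ defined by $t^{n+1}=0$, and its only semi-invariants of non-negative degree are scalar multiples of powers of $t$. The $N$-component of $\phi_n$ is therefore $x_{-\al}(ct)$, for a constant $c$ independent of $n$.

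Replace $\phi_n$ by the equivariant map $x_{-\al}(-ct).\phi_n$. Then $\phi_n$ factors through $X_v$ on a dense open subset, hence everywhere, because $\Omega_n$ has no embedded points by \eqref{eqn:thick}. The same sequences show that $(\phi_n,t)$ is the required isomorphism.

\smallskip\noindent\emph{Step 4. Construction of $\psi$.}
Set $L=\nu^*\cO(1)$, and let $L_n$ be the pullback of $\cO(1)$ to $\Omega_n$. The obstruction to extending an equivariant isomorphism $L_{n-1}\cong L|_\Omega[t]/(t^n)$ to the next order is an invariant class in $t^nH^1(\Omega,\cO)$, so it vanishes by Lemma~\ref{lem:local}(b). Semi-invariant homogeneous coordinates on $\bP^N$ thus pull back to semi-invariant power series in $t$, with coefficients in $H^0(\Omega,L)=H^0(X_v,L)$. This space has finite dimension and $t$ has non-zero weight, so the series are polynomials.

The common zero set of these polynomials in $X_v\times\bA^1$ projects to a closed $T$-stable subset of $\bA^1$ that misses $0$, so it is empty. We obtain a morphism $\psi:X_v\times\bA^1\to\bP^N$ with $\psi_0=\nu$. It maps into $Y$, since the equations of $Y$ hold modulo every power of $t$. Each $\psi_c$ is finite because $\psi_c^*\cO(1)=L$ is ample. Finally, $\psi$ maps $X_v^\circ\times\bA^1$ into $U_v(Y)$ by Lemma~\ref{lem:chart}(a), and it identifies the completions along $t=0$, compatibly with $t$. It is therefore given by a homomorphism of positively graded polynomial rings that is bijective on cotangent spaces, and any such homomorphism is an isomorphism.
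\end{proof}

\section{Automorphisms of Schubert varieties}\label{sec:aut}

We keep $\al$ and $v$ from Section~\ref{sec:pencil} and set $V=H^0(X_v,\Theta)$. The cone of curves of $X_v$ is spanned by its finitely many $T$-curves \cite{FMSS}, so $\Aut(X_v)$ preserves an ample class. Since $H^1(X_v,\cO)=0$, it is a linear algebraic group, and its Lie algebra embeds in $V$. This group may contain automorphisms that do not come from $G$.

Let $S$ be the identity component of the centralizer of $T$ in $\Aut(X_v)$. It fixes all vertices and stabilizes all $T$-curves. Given a $T$-curve $C\subset X_v$, let $C^+$ and $C^-$ be its upper and lower ends, and let $\chi_C$ be the character of $S$ on $T_{C^+}C$. For $\be\in\Delta$, let $m_\be$ be the number of distinct characters $\chi_C$ given by $\be$-curves.

\begin{lemma}\label{lem:torus}
The group $S$ is a torus, and the characters $\chi_C$ span its rational character space. For each $\be\in\Delta$, the $m_\be$ characters of $\be$-curves are linearly independent, we have $\dim V_\be=m_\be$, and any vector field of weight $\be$ on $X_v$ that vanishes at the upper ends of all $\be$-curves is zero.
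\end{lemma}

\begin{proof}
An ample line bundle on $X$ has extremal weight sections $p_u$ whose non-vanishing loci are the charts $U_u(X)$. For $u\leq v$, these sections define a finite map from $X_v$ to a projective space. The divisor of $p_u$ on $X_v$ is $S$-stable, so the ratios $p_u/p_{u'}$ are semi-invariant under $S$. Their characters define a homomorphism with finite kernel from $S$ to a torus, hence $S$ is a torus. If $C$ joins $u$ to $u'$, then the character of $p_u/p_{u'}$ is a multiple of $\chi_C$. Every vertex is connected to the lowest one by a chain of $\be$-curves with $\be$ simple, so the characters of these curves span. In particular, $\dim S\leq\sum m_\be$.

Evaluation at the upper ends maps the vector fields of weight $\be$ on $X_v$ to $\bigoplus T_{C^+}C$, the sum over all $\be$-curves. This map is $S$-equivariant, and all components of the image of the vector field defined by $x_\be$ are non-zero. Its rank is therefore at least $m_\be$, and at most $\dim V_\be$.

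By Proposition~\ref{prop:tangent}, the scheme $\Hom(X_v,X)$ is smooth at the inclusion, with tangent space $V$. The subscheme of equivariant maps is then smooth of dimension $\dim V_0$ at this point. Nearby equivariant maps are closed embeddings that fix $v$. They send $X_v^\circ$ into the set of points attracted to $v$, which is $X_v^\circ$, so they are automorphisms of $X_v$. We obtain
\[
\dim V_0\leq\dim S\leq\sum_{\be\in\Delta}m_\be\leq\sum_{\be\in\Delta}\dim V_\be=\dim V_0\,.
\]
All the inequalities are thus equalities, and the lemma follows.
\end{proof}

Let $T_\al=\ker(\al)$, a subtorus of $T$. The connected components of $X_v^{T_\al}$ are the $\al$-curves and the remaining vertices. Let $A\subset\Aut(X_v)$ be the group of automorphisms that commute with $T_\al$ and stabilize each of these components. It contains $S$ and the image of $x_\al$, and $\Lie A\subset V_{-\al}\oplus V_0\oplus V_\al$. Choose a cocharacter $\la$ of $T$ with $\langle\al,\la\rangle=1$, and define
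\begin{align*}
Q&=\{a\in A\mid\lim_{z\to0}\la(z)^{-1}a\,\la(z)\text{ exists}\}\,,\\
R&=\{a\in A\mid\lim_{z\to0}\la(z)\,a\,\la(z)^{-1}=1\}\,.
\end{align*}
These are closed subgroups, $R$ is connected with Lie algebra $(\Lie A)_\al$, and multiplication $R\times Q\to A$ is an open immersion \cite[Prop.~2.1.8]{CGP}. The same statements hold for any closed subgroup of $A$ that contains $S$.

\begin{prop}\label{prop:coset}
The group $Q$ consists of the elements of $A$ that fix $C^+$ for all $\al$-curves $C$. The elements of $A$ that move $C^+$ for all $\al$-curves $C$ form the single double coset $Q\,x_\al(1)\,Q$.
\end{prop}

\begin{proof}
Let $A$ act on the product $\prod C$ of all $\al$-curves. Set $r=(C^+)\in\prod C$, and let $H$ be its stabilizer. As $z\to0$, $\la(z)$ contracts $C\ssm\{C^-\}$ to $C^+$. It follows that $R$ fixes $C^-$. If $a\in Q$ moved $C^+$, then its limit would commute with $\la$ and send $C^+$ to $C^-$, which is impossible. Thus $Q\subset H$.

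Lemma~\ref{lem:torus} gives $(\Lie H)_\al=0$, so $H^0\subset Q$. Since $S$ is a maximal torus of both $A^0$ and $H^0$, each component of $A$ or $H$ contains an element $n$ that normalizes $S$. Such an element permutes the vertices and the $T$-curves, and it fixes all vertices outside the $\al$-curves. For each $\al$-curve $C$, it either fixes both ends and $\chi_C$, or it exchanges the ends and negates $\chi_C$. If $n\in H$, then $n$ fixes all vertices, hence the characters of all $T$-curves, so $n$ centralizes $S$. This proves $H=Q$.

The orbit $O=A.r$ has pure dimension $\dim R\leq m_\al$. Call a point of $\prod C$ \emph{general} if none of its components is a vertex. The $S$-orbit of a general point has dimension $m_\al$. As $r_1=x_\al(1).r$ is general, $S.r_1$ is dense in the component $A^0.r$ of $O$. Any other component contains a point $n.r$, with $n$ as above. Whether $n$ exchanges the ends of $C$ depends only on $\chi_C$. Since the distinct characters $\chi_C$ are linearly independent, $n.r$ is the limit of $r_1$ under a cocharacter of $S$. The components of an orbit are disjoint, so $O=A^0.r$. In particular, all general points of $O$ lie in $S.r_1$.

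Now let $g\in A$ move every $C^+$. If $g.C^+=C^-$, then $C^-\in A^0.C^+$, so $A^0$ does not fix $C^-$. Since $R$ fixes this point, $Q^0$ does not. It follows that $ag.r$ is general for all $a$ in a dense open subset of $Q^0$. We obtain $ag.r\in S.r_1$, hence $g\in Q\,x_\al(1)\,Q$. The converse is clear.
\end{proof}

\section{Rigidity of Schubert varieties}\label{sec:main}

\begin{thm}\label{thm:main}
For any model $Y$ of $X_w$, there is a finite birational $T$-equivariant morphism $X_w\to Y$ that induces the given isomorphism of moment graphs. If $Y$ is normal, then this morphism is an isomorphism.
\end{thm}

\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being trivial. Choose a simple reflection $s=s_\al$ such that $v=sw<w$. Lemma~\ref{lem:divisors}, the induction hypothesis, and Proposition~\ref{prop:sweep} provide a morphism $\psi:X_v\times\bA^1\to Y$.

Let $Y'$ be the variety $Y$ with the action of $T$ twisted by $s$, and with each vertex $u$ renamed $su$. Since $s.X_w=X_w$ and $Y$ is non-singular at $v$, this is another model of $X_w$. The role of $t$ is now played by $t'$. We obtain a second morphism $\psi':X_v\times\bA^1\to Y$, equivariant for the twisted action, with $\psi'_0(u)=su$ for $u\leq v$. By Lemma~\ref{lem:pencil}, both $\psi_1$ and $\psi'_1$ are normalizations of the closure of the hyperplane $\{t=1\}=\{t'=1\}$. We therefore have
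\[
\psi_1=\psi'_1\circ g
\]
for a unique $g\in\Aut(X_v)$. It commutes with $T_\al$ because $s$ acts trivially on $T_\al$.

We claim that $g\in Q\,x_\al(1)\,Q$. Let $K$ be a component of $X_v^{T_\al}$, and let $u\in K$ be a vertex. The connected sets $\psi(K\times\bA^1)$ and $\psi'(K\times\bA^1)$ both lie in the component of $Y^{T_\al}$ that contains $u$ and $su$. This component determines $K$, so $g(K)=K$ and $g\in A$. Next let $C\subset X_v$ be an $\al$-curve. If the equivariant map $c\mapsto\psi_c(C^+)$ were not constant, then some label of $Y$ at $C^+$ would be a positive multiple of $-\al$. This is impossible because $\al$ is a label at $C^+$. Hence $\psi_1(C^+)=C^+$. The same argument for $Y'$ gives $\psi'_1(C^+)=C^-$. Thus $g$ moves $C^+$, and the claim follows from Proposition~\ref{prop:coset}.

Let $P_\al\supset B$ be the minimal parabolic subgroup defined by $\al$, set $Z=P_\al\times^BX_v$, and let $\pi:Z\to X_w$ be the birational map given by the action. Choose a representative $\dot s$ of $s$ such that $\dot s\,x_{-\al}(1)B=x_{-\al}(1)B$. Then $Z$ is covered by two copies of $X_v\times\bA^1$, embedded by
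\[
j(y,c)=[x_{-\al}(c),y]\qquad\text{and}\qquad j'(y,c)=[\dot s\,x_{-\al}(c),y]\,.
\]
These embeddings have the same equivariance as $\psi$ and $\psi'$. A calculation in $\SL_2$ gives $j_1=j'_1\circ g_0$ with $g_0\in T\,x_\al(1)\,T$. By the claim we can write $ga=a'g_0$ with $a,a'\in Q$.

The formula $(y,c)\mapsto(\la(c)^{-1}a\,\la(c).y,\,c)$ extends to an equivariant automorphism of $X_v\times\bA^1$. Its value at $c=0$ is an element of $Q$ that commutes with $T$, so it fixes all vertices. We compose $\psi$ with this automorphism, and $\psi'$ with the one defined by $a'$. After this change we have $\psi_1=\psi'_1\circ g_0$. The equivariant maps $\psi\circ j^{-1}$ and $\psi'\circ j'^{-1}$ now agree on one fiber of $Z\to P_\al/B$ over the open $T$-orbit, hence on all such fibers. They glue to a birational equivariant morphism $\Psi:Z\to Y$, which agrees with $\pi$ on the finite set $Z^T$.

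An irreducible $T$-stable curve in $Z$ is contracted by $\Psi$, or by $\pi$, if and only if its two fixed points have the same image. Every curve in $Z$ is rationally equivalent to a non-negative combination of $T$-stable curves \cite{FMSS}. By computing degrees of pullbacks of ample line bundles, we see that $\Psi$ and $\pi$ contract the same curves. Since $\pi_*\cO_Z=\cO_{X_w}$, it follows that $\Psi$ is the composition of $\pi$ with a finite morphism $X_w\to Y$. This morphism has the required properties.
\end{proof}

\begin{example}\label{ex:cover}
The assumption that $Y$ is non-singular at $w$ is necessary. Let $\bK=\C$, and write $X=\Fl(3)=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\bP^2\times\bP^2$. Let $Y$ be the triple cover of $X$ defined by $z^3=x_0x_1x_2y_0y_1y_2$ in the total space of $\cO(1,1)$. The branch divisor is reduced and contains all $T$-curves of $X$. Therefore $Y$ is a normal skeletal variety with $\Gamma(Y)\cong\Gamma(X)$, but $Y$ is singular.
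\end{example}

\begin{question}
Let $Y$ be a normal skeletal variety with the same moment graph and the same equivariant multiplicities as a Richardson variety. Is $Y$ isomorphic to this Richardson variety? Our proof does not cover this case, as the second $T$-stable member of the pencil need not be a Richardson variety.
\end{question}

\section{Rigidity of flag manifolds}\label{sec:flag}

A connected non-singular projective $T$-variety with finitely many fixed points is skeletal if the tangent weights at each fixed point are pairwise non-proportional. Indeed, it embeds equivariantly in a projective space, and its $T$-curves are components of the fixed loci of finitely many subtori. The first part of the next proof recovers the moment graph from the cohomology ring, in the spirit of \cite{Mas,FY}.

\begin{cor}\label{cor:cohom}
Let $X_w$ be a non-singular complex Schubert variety, let $Y$ be a non-singular projective $T$-variety, and let $\theta:H_T^*(X_w;\Z)\to H_T^*(Y;\Z)$ be an isomorphism of graded $H_T^*(\pt;\Z)$-algebras.\smallskip

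\noindent{\rm(a)} If $\theta$ sends some ample class to an ample class, then $Y\cong X_w$ as $T$-varieties.\smallskip

\noindent{\rm(b)} If $X_w=G/P$, then $Y\cong G/P'$ as $T$-varieties, for a parabolic subgroup $P'$ with the same Levi subgroup as $P$.
\end{cor}

\begin{proof}
Set $\Lambda=H_T^*(\pt;\Z)$. The ring $H_T^*(Y;\Z)$ is reduced and free over $\Lambda$. By the localization theorem, $Y^T$ is finite, restriction to $Y^T$ is injective, and the fixed points correspond to the $\Lambda$-algebra homomorphisms to $\Lambda$. Thus $\theta$ identifies $Y^T$ with $X_w^T$.

If a class $\sigma$ vanishes at all fixed points except $u$, then its integral is $\sigma_u$ divided by the product of the weights of $T_uY$. This quotient lies in $\Lambda$, so $\sigma$ is a multiple of the class of the point $u$. It follows that the products of the weights of $T_uY$ and $T_uX_w$ agree up to sign. Roots are primitive characters, so unique factorization in $\Lambda$ shows that the individual weights agree up to sign. In particular, $Y$ is skeletal.

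If a curve in $Y$ with labels $\pm\ga$ joins $u$ to $u'$, then $\sigma_u\equiv\sigma_{u'}$ modulo $\ga$ for all classes $\sigma$. By applying this to an ample class of $X_w$ and using Lemma~\ref{lem:chart}(c), we obtain $u'=s_\ga u$. Hence $\Gamma(Y)$ and $\Gamma_w$ can differ only in the signs of their labels. These signs are determined by the weights $\mu_u$ of any ample class, so (a) follows from Theorem~\ref{thm:main}.

If $X_w=G/P$, then the weights of an ample class of $Y$ have the form $\mu_u=u.\omega+\mu$, where $\omega$ is a rational character of $P$ and $\mu$ is constant. Since adjacent vertices have different weights, the roots orthogonal to $\omega$ are exactly those of the Levi subgroup of $P$. Let $P'$ be the parabolic subgroup whose roots satisfy $\langle\omega,\ga^\vee\rangle\geq0$. Then $\Gamma(Y)\cong\Gamma(G/P')$, and Theorem~\ref{thm:main} gives (b).
\end{proof}

\begin{cor}
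Let $T_c\subset T$ be the compact torus. Any $T_c$-invariant complex structure of K\"ahler type on the differentiable manifold $G/P$ is equivariantly biholomorphic to $G/P'$, for some $P'$ with the same Levi subgroup as $P$.
\end{cor}

\begin{proof}
The resulting complex manifold $Y$ has a holomorphic vector field with a finite non-empty set of zeros, so $h^{p,q}(Y)=0$ for $p\neq q$ \cite{CL}. Therefore $Y$ is projective and $\Aut^0(Y)$ is a linear algebraic group. The action of $T_c$ extends to an algebraic action of $T$, and Corollary~\ref{cor:cohom} applies.
\end{proof}

\begin{cor}
Let $\cY$ be a smooth projective scheme over a discrete valuation ring, with an action of the split torus $T$. If the geometric generic fiber is equivariantly isomorphic to $X_w$, then the geometric special fiber is equivariantly isomorphic to the corresponding Schubert variety over its ground field.
\end{cor}

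\begin{proof}
The fixed schemes of $T$ and of its subtori are smooth and proper over the base, and the tangent weights are constant along each fixed section. The two geometric fibers therefore have the same moment graph.
\end{proof}

We finish with two examples over $\C$, which show that the hypothesis of Corollary~\ref{cor:cohom} cannot be weakened to rational or ordinary cohomology.

\begin{example}
For $b\geq1$, the hypersurface $Y_b=\{x_0y_0^b+x_1y_1^b+x_2y_2^b=0\}\subset\bP^2\times\bP^2$ is non-singular. The torus of the second factor acts on it, and $\Gamma(Y_b)$ is obtained from $\Gamma(\Fl(3))$ by multiplying the labels of three edges by $b$. Thus $Y_b$ and $\Fl(3)$ have the same rational equivariant cohomology \cite{GKM}. The anticanonical bundle of $Y_b$ is $\cO(2,3-b)$, so $Y_b\not\cong\Fl(3)$ for $b\geq2$.
\end{example}

\begin{example}\label{ex:ordinary}
Let $E$ be the cokernel of the map $\cO\to\cO(1)\oplus\cO(1)\oplus\cO(3)$ on $\bP^2$ defined by $(x_0,x_1,x_2^3)$. This is one of the equivariant bundles of Kaneyama \cite{Kane}. It has the same Chern classes as $T_{\bP^2}(1)$, so the $T$-variety $\bP(E)$ is diffeomorphic to $\Fl(3)$. However, $E$ restricts to $\cO(1)\oplus\cO(4)$ on the line $x_0=0$, hence $\bP(E)$ is not a Fano variety.
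\end{example}

\end{document}
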